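\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{construction}{Construction}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\case}[1]{\par\medskip\noindent{\bf Case #1.}}

\title{\bf Distance-regular Cayley graphs over abelian groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distance-regular Cayley graphs over cyclic groups were classified by Miklavi\v{c} and Poto\v{c}nik. Zhan, Huang and Lu treated the groups $\Z_n\oplus\Z_p$ with $p$ an odd prime, and asked for a characterization over $\Z_n\oplus\Z_m$ in general. In this paper, we solve their problem for all $n$ and $m$. Apart from complete graphs, complete multipartite graphs and complete bipartite graphs without a perfect matching, the graphs that occur are strongly regular graphs over $\Z_n\oplus\Z_n$ and Hadamard graphs over $\Z_{2^a}\oplus\Z_{2^a}$, $\Z_8\oplus\Z_4$ and $\Z_{24}\oplus\Z_{12}$. We determine the connection sets in every case. As a by-product, we prove a conjecture of Malandro and Smith on the number of reversible Hadamard difference sets in $\Z_{2^a}\oplus\Z_{2^a}$.

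\medskip
\noindent{\bf Keywords:} Distance-regular graph, Cayley graph, Schur ring, partial difference set, Fourier analysis

\noindent{\bf 2010 MSC:} 05E30, 05C25, 05B10
\end{abstract}

\section{Introduction}

Many of the known distance-regular graphs are Cayley graphs, and Cayley graphs over abelian groups are a main source of strongly regular graphs \cite{BCN,Ma}. For an additive abelian group $G$ and a set $S=-S\subseteq G\setminus\{0\}$, the \textit{Cayley graph} $\Cay(G,S)$ has vertex set $G$, and $x$ is adjacent to $y$ when $x-y\in S$. Miklavi\v{c} and Poto\v{c}nik \cite{MP07} proposed to determine the distance-regular Cayley graphs over a given class of groups. They had settled the cyclic groups in \cite{MP03}. The next class of abelian groups is the subject of the following problem of Zhan, Huang and Lu \cite[Problem 1.2]{ZHL}.

\begin{problem}\label{prob}
Determine the distance-regular Cayley graphs over $\Z_n\oplus\Z_m$ when $\gcd(n,m)>1$.
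\end{problem}

The groups $\Z_{p^s}\oplus\Z_p$ and $\Z_n\oplus\Z_2$ were studied in \cite{ZLH}, and the main theorem of \cite{ZHL} solves the problem when $m$ is an odd prime. More is known for diameter $2$. Leung and Ma \cite{LMa} determined the groups of rank two that carry a graph with Paley parameters. Leifman and Muzychuk \cite{LM} classified the strongly regular Cayley graphs over $\Z_{p^a}\oplus\Z_{p^a}$ for odd $p$. For $p=2$, Malandro and Smith \cite{MS} enumerated them by computer for $a\le9$.

In this paper, we solve Problem \ref{prob} in full. We write $1_X$ for the indicator function of $X$, and put $\delta_0=1_{\{0\}}$. The \textit{complement} of $S$ is $G\setminus(S\cup\{0\})$. A \textit{PCP set of degree $g$} in $\Z_n\oplus\Z_n$ is the set of non-zero elements of a partial congruence partition, that is, of $g$ subgroups of order $n$ which pairwise meet trivially. A \textit{reversible Hadamard difference set} is a set $D=-D$ with $|\chi(D)|=\sqrt{|G|}/2$ for all non-trivial characters $\chi$. Its size is $(|G|\pm\sqrt{|G|})/2$. Our main result is the following.

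\begin{theorem}\label{main}
Let $G=\Z_n\oplus\Z_m$ with $m\mid n$ and $m>1$. Then $\Cay(G,S)$ is distance-regular if and only if one of the following holds:
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item $G\setminus S$ is a proper subgroup of $G$;
\item $|G|>4$ and $S=G\setminus(H\cup\{z\})$, where $H$ is a subgroup of index $2$ and $z\notin H$ is an involution;
\item $n=m$, and $S$ or its complement is a PCP set of degree $g$, where $2\le g\le n-1$;
\item $n=m$ is a prime power and, for some $2\le g\le n-1$, the function $1_S+g\delta_0$ is an integer combination of indicator functions of subgroups of order $n$;
\item $n=m=6$ or $n=m=2^a\ge4$, and $S=D\setminus\{0\}$ for a reversible Hadamard difference set $D$;
\item $n=m=8$, and $S$ or its complement is
\[\bigcup_{i=1}^3\big(\{x\in L_i\mid 4x=z_i\}\cup\{x\notin L_i\mid 2x=z_i\}\big),\]
where $z_1,z_2,z_3$ are the involutions of $G$ and $L_i$ is a cyclic subgroup of order $8$ containing $z_i$;
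\item $n=m=2^a\ge4$ and $S=\{t(\alpha+j\beta)\mid t\text{ odd},\ j\in J\}$, where $\alpha,\beta$ is a basis of $G$ and $J\subseteq\Z_n$ contains exactly one of $j$ and $j+n/2$ for every $j$;
\item $(n,m)=(8,4)$ or $(24,12)$, and
\[S=\{\pm(\alpha+j\beta)+w\mid (j,w)\in D\}\cup\{\pm3(\alpha+j\beta)+w\mid (j,w)\notin D\}.\]
Here $G=\langle\alpha\rangle\oplus\langle\beta\rangle\oplus K$, where $\alpha,\beta$ have orders $8,4$ and $K=0$ or $\Z_3\oplus\Z_3$; the indices $j=0,1,2,3$ are identified with the elements of $\Z_2\oplus\Z_2$; and $D$ is a reversible Hadamard difference set in $\Z_2\oplus\Z_2\oplus K$.
\end{enumerate}
The graphs in (i) are complete or complete multipartite, and those in (ii) are complete bipartite graphs without a perfect matching. Those in (iii)--(vi) are primitive strongly regular graphs. Those in (vii) and (viii) are Hadamard graphs, that is, bipartite antipodal double covers of diameter $4$.
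\end{theorem}

The cases overlap, and we do not consider isomorphisms between the graphs. The sets in (vi) already appear in \cite{LM,MS}. The sets in (iv) are listed explicitly in \cite[Theorem 1.6]{LM} for odd $n$, and in \cite{MS} for $n=2^a\le512$. Our second result supplies the list for all remaining $n$. Its second part was conjectured in \cite[Section 1.5]{MS}.

\begin{theorem}\label{two}
Let $G=\Z_n\oplus\Z_n$ with $n=2^a\ge4$.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item If $a\ge6$, the sets in Theorem \ref{main} (iv) are those in Theorem \ref{main} (iii) together with those given by Construction \ref{con}. In particular, $g\in\{2,3,n-2,n-1\}$ or $n/2-2\le g\le n/2+3$.
\item Among the reversible Hadamard difference sets of size $(n^2-n)/2$ in $G$, exactly $2^{n-2}(n+1)$ avoid $0$ and exactly $2^{n-2}(n-1)$ contain $0$.
\end{enumerate}
\end{theorem}

The reduction of imprimitive graphs to quotients and halved graphs follows \cite{MP03,MP07,ZHL}, and the tree of cyclic subgroups is taken from \cite{LM}. The main new tool is a comparison of norms. A $0$--$1$ function is a shortest vector in its class modulo $2$, and the Fourier transform is an isometry. Together these facts turn congruences for Fourier coefficients into equalities.

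The paper is organized as follows. Section \ref{s2} collects known results. Section \ref{s3} deals with primitive rational Schur rings, and Section \ref{s4} with the Fourier transform on $\Z_n\oplus\Z_n$. Sections \ref{s5} and \ref{s6} classify the strongly regular graphs and prove Theorem \ref{two}. Section \ref{s7} treats diameter at least $3$, and Section \ref{s8} completes the proof of Theorem \ref{main}.

\section{Schur rings and distance-regular graphs}\label{s2}

In this section, we fix notation and recall the results that we need.

\subsection{Schur rings}

All groups are finite and abelian. We write $G_p$ for the Sylow $p$-subgroup, $G[p]=\{x\mid px=0\}$, and $o(x)$ for the order of $x$. ``Off $0$'' means ``on $G\setminus\{0\}$''. A \textit{multiplier} is an integer coprime to $|G|$. Its actions on different Sylow subgroups can be prescribed independently. A function or a subset is \textit{rational} if it is invariant under all multipliers.

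The Fourier transform of $u$ is $\hat u(\chi)=\sum_xu(x)\chi(x)$, and the eigenvalues of $\Cay(G,S)$ are the numbers $\chi(S)=\sum_{x\in S}\chi(x)$. The integer-valued rational functions are the integer combinations of indicator functions of cyclic subgroups. An integer-valued function is rational if and only if its transform is integer-valued, and the transform is then rational too.

A \textit{Schur ring} $\A$ over $G$ is given by a partition of $G$ into \textit{basic sets}. The partition contains $\{0\}$ and is preserved by $x\mapsto-x$, and the functions constant on basic sets, called \textit{$\A$-functions}, are closed under convolution. Unions of basic sets are \textit{$\A$-sets}. The ring is \textit{trivial} if it has at most two basic sets, \textit{rational} if all basic sets are rational, and \textit{primitive} if $0$ and $G$ are the only subgroups that are $\A$-sets.

\begin{lemma}[{\cite[Chapter IV]{W}, \cite[Section 2.10]{BCN}}]\label{schur}
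Let $\A$ be a Schur ring over $G$, and let $X$ be an $\A$-set.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item The subgroups $\langle X\rangle$ and $\{y\mid X+y=X\}$ are $\A$-sets.
\item Multipliers permute the basic sets. The unions over their orbits are the basic sets of a rational Schur ring $\A_0$.
\item If the prime $p$ divides $|G|$ and $X$ meets each coset of $G[p]$ at most once, then $pX$ is an $\A$-set.
\item The Fourier transforms of the $\A$-functions are the $\hat\A$-functions for a Schur ring $\hat\A$ over $\hat G$. If $\A$ is primitive, then so is $\hat\A$.
\end{enumerate}
\end{lemma}

\subsection{Distance-regular graphs}

We use the notation $d,k,k_i,a_i,b_i,c_i,\lambda,\mu$ of \cite{BCN}. If $\Gamma=\Cay(G,S)$ is distance-regular, let $S_i$ be the set of vertices at distance $i$ from $0$. The $S_i$ are the basic sets of a Schur ring, which is primitive exactly when $\Gamma$ is \cite{MP03}.

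A strongly regular graph with restricted eigenvalues $\theta>\tau$ has $\mu=k+\theta\tau$ and $\lambda=\mu+\theta+\tau$. It is primitive if and only if $\theta>0$ and $\tau<-1$. If $\theta$ is irrational, it is a conference graph whose order $v$ is not a square, and $\lambda<\mu=(v-1)/4$.

\begin{lemma}[{\cite[Theorem 1.5.5, Sections 4.1 and 4.2, p.~180]{BCN}}]\label{drg}
Let $\Gamma$ be distance-regular with $k\ge3$ and $d\ge3$.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item The ratios $k_{i+1}/k_i$ are non-increasing, $k_{d-1}\ge k$ and $\mu<k$. Moreover, $k_2>k$ unless $\Gamma$ is an antipodal double cover of diameter $3$.
\item If $\Gamma$ is imprimitive, it is bipartite or antipodal.
\item If $\Gamma$ is bipartite and not antipodal, its halved graphs are primitive distance-regular graphs of diameter $\lfloor d/2\rfloor$.
\item If $\Gamma$ is antipodal, its antipodal quotient $\overline\Gamma$ is distance-regular of diameter $\lfloor d/2\rfloor$, and is not a conference graph. If $d\ge4$, then $\overline\Gamma$ is not antipodal, unless $\Gamma$ is bipartite with $d=4$.
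\end{enumerate}
\end{lemma}

For a bipartite Cayley graph, $H$ denotes the part containing $0$. It is a subgroup of index $2$. For an antipodal one, $U=S_0\cup S_d$ is a subgroup, and we put $r=|U|$. The halved graphs and the antipodal quotient are Cayley graphs over $H$ and $G/U$, respectively.

\begin{lemma}[{\cite[Section 4.2]{BCN}, \cite[Theorem 6.2]{GH}}]\label{anti}
Let $\Gamma=\Cay(G,S)$ be an antipodal distance-regular graph with $d\ge3$, and let $\chi$ be a character that is non-trivial on $U$.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item $S$ meets each coset of $U$ at most once, $S+U=S\cup S_{d-1}$, and $k_{d-1}=(r-1)k$.
\item For a proper subgroup $U'$ of $U$, the image of $\Gamma$ in $G/U'$ is an antipodal distance-regular graph with the same diameter and the same antipodal quotient.
\item If $d=3$, then $S+U=G\setminus U$, $k=\lambda+1+(r-1)\mu$ and $\chi(S)^2=k+(\lambda-\mu)\chi(S)$.
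\item If $\Gamma$ is bipartite and $d=4$, then $S+U=G\setminus H$, $k=r\mu$ and $\chi(S)^2=k$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Proposition 5.1]{ZHL}}]\label{dual}
If an abelian group carries a bipartite non-antipodal distance-regular Cayley graph of diameter $3$, then it also carries an antipodal non-bipartite one of diameter $3$.
\end{lemma}

\section{Primitive rational Schur rings}\label{s3}

In this section, we show that a primitive rational Schur ring over a group of rank two consists of strongly regular graphs. For a real function $u$ on $G\neq0$, put
\[\|u\|_*^2=\frac1{2(|G|-1)}\sum_{x,y\ne0}(u(x)-u(y))^2 .\]
Then $\|u\|_*$ is the Euclidean distance from $u$ to the span of $1$ and $\delta_0$. The Fourier transform maps this span onto the corresponding span on $\hat G$. Hence $\|\hat u\|_*=\sqrt{|G|}\,\|u\|_*$ for even $u$.

\begin{lemma}\label{short}
Let $u$ be $\{0,1\}$-valued off $0$, let $w$ be integer-valued, and suppose that $w-u$ has constant parity off $0$. Then $\|w\|_*\ge\|u\|_*$. If equality holds, then $w-u$ or $w+u$ is constant off $0$.
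\end{lemma}
\begin{proof}
We have $|w(x)-w(y)|\ge|u(x)-u(y)|$ for all $x,y\neq0$. If equality always holds, then $w$ is constant on each level set of $u$ off $0$, and its values on the two level sets differ by $1$.
\end{proof}

The first assertion of the next theorem belongs to the classical theory of B-groups; see \cite{W,Ber} and, for rank two, \cite{LMa}. We reprove it because the same argument leads to the second assertion. For strongly regular graphs over $\Z_{p^a}\oplus\Z_{p^a}$, the eigenvalue difference was found in \cite[Proposition 5.4]{LM}.

\begin{theorem}\label{ring}
Let $\A$ be a non-trivial primitive rational Schur ring over a group $G$ of exponent $n$. Then $n^2$ divides $|G|$. If $|G|=n^2$, then for every $\A$-set $X$ with $\varnothing\ne X\subsetneq G\setminus\{0\}$, the numbers $\chi(X)$ with $\chi\neq1$ take exactly two values, and these differ by $n$.
\end{theorem}
\begin{proof}
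Let $M$ be the group of integer-valued $\A$-functions modulo $\Z1+\Z\delta_0$, and define $\hat M$ in the same way from $\hat\A$. These are free abelian groups of the same positive rank. The Fourier transforms induce maps $F:M\to\hat M$ and $\hat F:\hat M\to M$ with $\hat FF=|G|$.

Let $p^a>1$ be the exponent of $G_p$, and put $p^c=|G_p|/p^a$. We claim that $Fu\in p^{c+1}\hat M$ implies $u\in pM$; this is a form of Ma's lemma. Adding a multiple of $\delta_0$ to $u$, we may assume that $\hat u=p^{c+1}\sum_Cm_C1_C$ on the non-trivial characters. Here $m_C\in\Z$, and $C$ runs over the cyclic subgroups of $\hat G$. By Fourier inversion,
\[u=\text{constant}+\sum_Cm_C\,\frac{p^{c+1}|C|}{|G|}\,1_{C^\perp}.\]
Take $0\ne y\in p^{a-1}G_p$. If $p^a\nmid|C|$, then $y\in C^\perp$. Otherwise the coefficient of $1_{C^\perp}$ has positive $p$-adic valuation. Hence $u(x+y)\equiv u(x)\pmod p$ for all $x$. The level sets of $u$ modulo $p$ are $\A$-sets invariant under $y$. By Lemma \ref{schur} (i) and primitivity, $u$ is constant modulo $p$. This proves the claim.

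It follows that every elementary divisor $\rho$ of $F$ divides $|G|/n$. The same holds for the elementary divisors $|G|/\rho$ of $\hat F$. Thus $n\mid\rho$ and $\rho\mid|G|/n$, so $n^2$ divides $|G|$.

If $|G|=n^2$, then $E=F/n$ is an isomorphism $M\to\hat M$ preserving $\|\cdot\|_*$. Choose an $\hat\A$-set $Y$ with $E1_X\equiv1_Y$ modulo $2\hat M$. Then $E^{-1}1_Y\equiv1_X$ modulo $2M$, and Lemma \ref{short} gives
\[\|1_Y\|_*\le\|E1_X\|_*=\|1_X\|_*\le\|E^{-1}1_Y\|_*=\|1_Y\|_*.\]
Hence $E1_X=\pm1_Y$ in $\hat M$. This element is non-zero, and the result follows.
\end{proof}

\section{Fourier analysis on $\Z_n\oplus\Z_n$}\label{s4}

In this section, $G=\Z_n\oplus\Z_n$. We identify $G$ with $\hat G$ by means of the determinant, and put
\[\F u(y)=\frac1n\sum_{x\in G}u(x)\exp\big(2\pi i(x_1y_2-x_2y_1)/n\big).\]
Then $\F$ is an isometry, $\F^2=1$, and $\F1_K=\frac{|K|}n1_{K^\perp}$ for every subgroup $K$. We call $u$ \textit{self-dual} if $\F u=u$, and \textit{anti-self-dual} if $\F u=-u$. A subgroup of order $n$ is the image of a lattice of index $n$ in $\Z^2$, so $K^\perp=K$ and $1_K$ is self-dual. The function $1+n\delta_0$ is self-dual, and $1-n\delta_0$ is anti-self-dual.

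\begin{lemma}\label{subgroup}
If $\F1_X=1_Y$ and $X\ne\varnothing$, then $X=Y$ is a subgroup of order $n$.
\end{lemma}
\begin{proof}
Evaluating $\F1_X=1_Y$ and $\F1_Y=1_X$ at $0$ gives $|X|=|Y|=n$. Hence $y\in Y$ if and only if $y\in\langle X\rangle^\perp$. So $Y$ is a subgroup of order $n$, and $1_X=\F1_Y=1_Y$.
\end{proof}

For the rest of the section let $n=p^a$. The cyclic subgroups of $G$ form a tree with root $0$, in which the parent of $C\ne0$ is $pC$. A subgroup of order $p^j$ has \textit{depth} $j$, and the \textit{leaves} have depth $a$. The root has $p+1$ children, and every other non-leaf has $p$. We regard a rational function as a function on this tree, and often write $x$ for the vertex $\langle x\rangle$. A rational function is $G[p]$-invariant if and only if it takes equal values on siblings and has the same value at the root as at depth $1$.

For rational $u$, put
\[h_u=\sum_{L\text{ leaf}}u(L)1_L .\]
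Thus $h_u(x)$ is the sum of $u$ over the leaves above $x$. For $a\ge2$, let $G'=p^2G\cong\Z_{p^{a-2}}\oplus\Z_{p^{a-2}}$. Its tree consists of the vertices of depth at most $a-2$. For a function $v$ on $G'$, define $v^\uparrow(x)=v(px)$ if $x\in pG$, and $v^\uparrow(x)=0$ otherwise. Direct substitution shows that $\F(v^\uparrow)=(\F v)^\uparrow$, where the transform on the right is that of $G'$.

\begin{lemma}\label{tree}
Let $a\ge1$, and let $u$ be rational and integer-valued.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item $h_u$ is self-dual, and $\F u-h_u$ is $G[p]$-invariant.
\item If $a\ge2$, $u$ is supported on $pG$ and $\F u=\pm u$, then $u=v^\uparrow$ with $\F v=\pm v$ (same sign). In particular, every self-dual $u$ equals $h_u+v^\uparrow$ with $v$ self-dual.
\item $u$ is self-dual if and only if it is an integer combination of indicator functions of subgroups of order $n$.
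\item If $u$ is anti-self-dual, then it takes equal values on sibling leaves, and it is $G[p]$-invariant modulo $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
A function is supported on $pG$ if and only if its transform is invariant under $(pG)^\perp=G[p]$. Since $u-h_u$ is supported on $pG$, we obtain (i) and (ii).

Part (iii) follows from (ii) by induction, because $\uparrow$ takes subgroups of order $p^{a-2}$ to subgroups of order $p^a$. The case $a=0$ is trivial. For $a=1$, the function $u-h_u$ is self-dual and supported at $0$, so it vanishes.

In (iv), the function $u+h_u$ is $G[p]$-invariant by (i), and it equals $2u$ on the leaves. So $u$ takes equal values on sibling leaves. If $a\ge2$, it follows that $h_u\equiv0\pmod p$ on $pG$. If $a=1$, then $h_u$ is a multiple of $1+p\delta_0$. In both cases $h_u$, and hence $u$, is $G[p]$-invariant modulo $p$.
\end{proof}

\begin{lemma}\label{rigid}
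Let $a\ge1$, and let $\mathcal E$ be a set of integer-valued rational anti-self-dual functions. Suppose that, for all non-zero $x$ and $y$, if $e(x)\equiv e(y)\pmod p$ for all $e\in\mathcal E$, then $e(x)=e(y)$ for all $e\in\mathcal E$. Then every $e\in\mathcal E$ is an integer multiple of $1-n\delta_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{tree} (iv) and the hypothesis, each $e\in\mathcal E$ has a constant $c$ for which $e+c\delta_0$ is $G[p]$-invariant. Its transform $c/n-e$ is supported on $pG$, so $e$ is constant outside $pG$. Subtracting an integer multiple of $1-n\delta_0$ from each $e$ preserves the hypothesis. So we may assume that every $e$ is supported on $pG$, and must show that $e=0$.

This is clear for $a=1$. For $a\ge2$, write $e=e'^\uparrow$ with $e'$ anti-self-dual. If $a=2$, then $G'=0$ and $e'=0$. Otherwise, every element of $G'$ is $px$ for some non-zero $x\in pG$. So the functions $e'$ satisfy the hypothesis for all pairs of elements of $G'$, including $0$. By induction, $e'=\gamma_e(1-p^{a-2}\delta_0)$. These functions are constant modulo $p$, hence constant, and so $\gamma_e=0$.
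\end{proof}

For $p=2$, call an integer-valued function on the vertices of depth at most $b$ \textit{balanced} if its value at each vertex of depth less than $b$ is the sum of its values at the children, and its values at siblings differ by at most $1$.

\begin{lemma}\label{bal}
At each depth, the values of a balanced function lie in a set of two consecutive integers. In particular, the function is non-negative everywhere or non-positive everywhere.
\end{lemma}
\begin{proof}
The vertices of depth $1$ are siblings. If the values at depth $j\ge1$ lie in $\{t,t+1\}$, then those at depth $j+1$ lie in $\{\lfloor t/2\rfloor,\lfloor t/2\rfloor+1\}$.
\end{proof}

\section{Strongly regular Cayley graphs over groups of rank two}\label{s5}

In this section, we classify the primitive strongly regular Cayley graphs over groups of rank at most two, except for $2$-groups. The irrational case of the first lemma is also a consequence of \cite{LMa}.

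\begin{lemma}\label{srg}
Let $\Cay(G,S)$ be a primitive strongly regular graph, where $G$ has rank at most $2$. Then either it is a conference graph of odd prime order, or $G\cong\Z_n\oplus\Z_n$, $S$ is rational, and the restricted eigenvalues are $n-g$ and $-g$ for some $2\le g\le n-1$.
\end{lemma}
\begin{proof}
If $S$ is rational, apply Theorem \ref{ring} and note that $|G|$ divides the square of the exponent.

Otherwise we have a conference graph of odd non-square order $v$. There is a quadratic Dirichlet character $\epsilon$ such that a multiplier $t$ fixes $S$ if $\epsilon(t)=1$, and exchanges $S$ with its complement if $\epsilon(t)=-1$. The conductor of $\epsilon$ divides the order of every non-zero element. So the conductor is a prime $p$, and $G\cong\Z_{p^a}\oplus\Z_{p^b}$ with $a>b\geq0$.

Suppose that $a\ge2$, and take $0\ne y\in p^{a-1}G$. Half of the $v(1-1/p)$ elements of order $p^a$ lie in $S$. For each of them, $x+y=tx$ with $t\equiv1\pmod p$, so $x+y\in S$. Thus $0$ and $y$ have at least $v/3$ common neighbours, a contradiction. Hence $v=p$.
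\end{proof}

Until the end of Section \ref{s6}, $S$ defines a primitive strongly regular graph over $G=\Z_n\oplus\Z_n$. Put
\[f=1_S+g\delta_0,\qquad f^*=\F f,\qquad g^*=f^*(0).\]
Then $f^*$ is $\{0,1\}$-valued off $0$. If it has $k^*$ ones there, then $k=ng^*-g$ and $k^*=ng-g^*$. In particular, $g^*$ is an integer. Parseval's identity $k+g^2=k^*+g^{*2}$ now gives
\begin{equation}\label{types}
g^*=g,\ \ k=g(n-1)\qquad\text{or}\qquad g^*=n+1-g,\ \ k=(n-g)(n+1).
\end{equation}
Passing to the complement replaces $f$ by $1+n\delta_0-f$.

Let $n=n_1n_2$, where $n_1>1$ is a power of an odd prime $p$ and $p\nmid n_2$. Write $G=V_1\oplus V_2$ with $V_i=\Z_{n_i}\oplus\Z_{n_i}$. On rational functions we have $\F=\F_1\F_2$, where $\F_i$ is the transform in the $i$-th variable.

\begin{lemma}\label{partial}
There are integer-valued functions $c$ and $c^*=-\F_2c$ on $V_2$ such that
\[\F_1f=f+(n_1\delta_0-1)\otimes c,\qquad \F_1f^*=f^*+(n_1\delta_0-1)\otimes c^*.\]
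\end{lemma}
\begin{proof}
The function $\F_1f=\F_2f^*$ becomes integer-valued when multiplied by $n_1$, and also when multiplied by $n_2$. So it is integer-valued, and so is $\F_1f^*=\F_2f$. Put $e=\F_1f-f$ and $e^*=\F_1f^*-f^*=-\F_2e$. We apply Lemma \ref{rigid} to the set of all $e(\cdot,w)$ and $e^*(\cdot,w)$ with $w\in V_2$.

Suppose that each of these functions has congruent values modulo $p$ at two non-zero elements $x,y\in V_1$. The functions $u=f(x,\cdot)-f(y,\cdot)$ and $u^*=f^*(x,\cdot)-f^*(y,\cdot)$ take values in $\{0,\pm1\}$. They satisfy $\F_2u^*\equiv u$ and $\F_2u\equiv u^*\pmod p$. In the Euclidean norm we therefore have
\[\|u\|\le\|\F_2u^*\|=\|u^*\|\le\|\F_2u\|=\|u\|.\]
Since $p\ge3$, equality forces $\F_2u^*=u$ and $\F_2u=u^*$. This is the hypothesis of Lemma \ref{rigid}.
\end{proof}

\begin{prop}\label{odd}
If $n$ is an odd prime power, then $S$ is as in Theorem \ref{main} (iv). If $n$ is not a prime power, then $S$ is as in Theorem \ref{main} (iii), or $n=6$ and $S$ is as in Theorem \ref{main} (v).
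\end{prop}
\begin{proof}
Take $n_1$ to be the largest odd prime power dividing $n$. If $n_2=1$, then $f^*-f=-c$ off $0$. As $f$ is not constant off $0$, we get $c=0$, and Lemma \ref{tree} (iii) applies.

Now let $n_2>1$. For $w\ne0$, the function $f(\cdot,w)$ is $\{0,1\}$-valued on all of $V_1$. Its sum is $n_1(f(0,w)+(n_1-1)c(w))$, so $c(w)\in\{0,1\}$. Likewise $c^*(w)\in\{0,1\}$. If $c(w)=0$, then $f(\cdot,w)$ is self-dual, and if $c(w)=1$, then $1-f(\cdot,w)$ is self-dual. By Lemma \ref{subgroup}, this self-dual function is $1_{L_w}$, where $L_w$ is empty or a subgroup of order $n_1$. Evaluating Lemma \ref{partial} at the origin gives
\begin{equation}\label{origin}
|S\cap V_1|=(n_1-1)(g+n_1c(0)).
\end{equation}

Put $u=f(0,\cdot)$ and $u^*=f^*(0,\cdot)$. Then $\F_2u^*=u+(n_1-1)c$ and $\F_2u=u^*+(n_1-1)c^*$. As $n_1-1$ is even, Lemma \ref{short} yields
\[\|u\|_*\le\|\F_2u^*\|_*=\|u^*\|_*\le\|\F_2u\|_*=\|u\|_*.\]
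So $u+(n_1-1)c$ differs from $\pm u$ by a constant off $0$. This leaves two cases.

\case{A} $c$ is constant off $0$.

Passing to the complement replaces $c$ by $1-c$ off $0$, so we may assume that $c=c(0)\delta_0$. Then $c^*=-c(0)/n_2$, and $c(0)\in\{0,-n_2\}$. The second value makes \eqref{origin} negative. Hence $c=0$, $\F_1f=f$ and $\F_2f=f^*$. For $w\ne0$ we have $L_w=\{y\mid(y,w)\in S\}$. By Lemma \ref{subgroup}, for $y\ne0$ the set $M_y=\{w\mid(y,w)\in S\}$ is empty or a subgroup of order $n_2$.

If $M_y\ne\varnothing$ and $0\ne y'\in\langle y\rangle$, then $M_y\setminus\{0\}\subseteq M_{y'}$, and so $M_{y'}=M_y$. Some non-empty $L_w$ is cyclic. Indeed, otherwise they would all contain $V_1[p]$, and $S$ would lie in the proper subgroup $V_1\oplus M_y$ for $0\neq y\in V_1[p]$.

Let $L_w=\langle y\rangle$ be non-empty and cyclic. Then $M_{y'}=M_y$ for all non-zero $y'\in L_w$, and $L_{w'}=L_w$ for all non-zero $w'\in M_y$. Hence $P_w=L_w\oplus M_y$ is a subgroup of order $n$ contained in $S\cup\{0\}$. Moreover, any $L_{w'}$ that meets $L_w$ non-trivially has $w'\in M_y$, and so equals $L_w$. In particular, all non-empty $L_{w'}$ are cyclic.

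The subgroups $P_w$ cover $S$. Each of them is determined by any one of its non-zero elements $(y',w')$: it equals $P_{w'}$ if $w'\ne0$, and it equals $P_{w''}$ for any non-zero $w''\in M_{y'}$ if $y'\ne0$. Thus $S$ is a PCP set. Its least eigenvalue is $-g$, so its degree is $g$.

\case{B} $n_1=3$, and $c=1-u$ off $0$ and is not constant there.

Now $n_2$ is a power of $2$, and $L_w\neq\varnothing$ for all $w\ne0$. For $0\neq y\in V_1$ put $u_y=(\F_1f)(y,\cdot)$. Then $u_y(w)=\pm1_{L_w}(y)$ for $w\ne0$, so every leaf of $V_2$ lies in the support of some $u_y$. There are only four such functions, since $u_{-y}=u_y$.

The transform $\F_2u_y=f^*(y,\cdot)$ is $\{0,1\}$-valued. By Lemma \ref{tree} (i), the function $h=h_{u_y}$ is balanced, and $|h(0)-h(z)|\le1$ for each of the three involutions $z$. Summing over $z$ gives $2|h(0)|\le3$. By Lemma \ref{bal}, $u_y$ is non-zero on at most one leaf. There are $3n_2/2$ leaves, so $n_2=2$ and $n=6$.

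Passing to the complement if necessary, we may assume that $c=1$ at exactly one involution. Then $c^*$ takes both values $-(c(0)\pm1)/2$ off $0$, so $c(0)=-1$. By \eqref{origin}, $g\ge3$ and $k=3+3+6+2(g-3)$. Now \eqref{types} gives $g=4$. The restricted eigenvalues are $2$ and $-4$, so $S\cup\{0\}$ is a reversible Hadamard difference set. The class of sets in Theorem \ref{main} (v) is closed under complements, and the proof is complete.
\end{proof}

Note that a PCP set in $\Z_n\oplus\Z_n$ with $n$ even has degree at most $3$, since there are only three involutions.

\section{Strongly regular Cayley graphs over $\Z_{2^a}\oplus\Z_{2^a}$}\label{s6}

In this section, $n=2^a$, all functions are rational, and $z$ denotes an involution. We replace $f$ by
\[\phi=2f-1-n\delta_0 .\]
Both $\phi$ and $\F\phi$ are $\pm1$-valued off $0$. We have $\phi(0)=2g-n-1$, and $\F\phi(0)=\pm\phi(0)$ by \eqref{types}. Passing to the complement changes the sign of $\phi$.

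Call a function \textit{Hadamard} if it and its transform are $\pm1$-valued everywhere. For $a\ge2$, the Hadamard functions are the functions $2\cdot1_D-1$ with $D$ a reversible Hadamard difference set. Each of them is the function $\phi$ of the set $S=D\setminus\{0\}$.

Write $\Sigma u=\sum_zu(z)$, and let $\ell_u$ be the restriction of $h_u/2$ to $2G$, extended by zero. If $u$ is self-dual, then $u(0)-h_u(0)=u(z)-h_u(z)$ for each $z$, by Lemma \ref{tree} (i). Summing over $z$, we obtain
\begin{equation}\label{root}
2h_u(0)=3u(0)-\Sigma u .
\end{equation}
In particular, if a self-dual $u$ vanishes on $G[2]$, then so does $h_u$.

\subsection{Graphs that are not self-dual}

\begin{lemma}\label{asd}
Let $e$ be integer-valued and anti-self-dual, with $|e|\le1$ off $0$. If $e(0)=0$, then $e=0$. If $a\ge2$, $\ell=\ell_e$ and $N=\ell(0)$, then the following hold.
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
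\item $\ell$ is balanced on $2G$, and there is an integer-valued anti-self-dual $e'$ on $G'$, with $|e'|\le1$ off $0$, such that $e(x)=\ell(2x)-2\ell(x)+e'^\uparrow(x)$ for all $x$.
\item $e'(0)=e(0)+N$ and $4N=\Sigma e-3e(0)$.
\item If $y\ne0$ and $\ell(y)$ is odd, then $e\ne0$ at both children of $y$. If also $y\in G'$, then $e'(y)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\ge2$. By Lemma \ref{tree} (iv), $\ell$ is integer-valued, and $\ell(2x)-2\ell(x)$ agrees with $e$ on the leaves. We have $\ell=\sum_w\ell(w)1_w$, summed over the vertices of depth $a-1$. For such $w$, the function $1_w(2x)-2\cdot1_w(x)=1_{w^\perp}(x)-2\cdot1_w(x)$ is anti-self-dual. So Lemma \ref{tree} (ii) gives $e'$.

For siblings $x,x'\in2G$ we get $e(x)-e(x')=2(\ell(x')-\ell(x))$, so $\ell$ is balanced. If their parent $y$ is non-zero, then $e(x)+e(x')=2e'(y)$. This proves (i) and (iii). Evaluating (i) on $G[2]$ gives (ii).

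Finally, let $e(0)=0$. If $a=0$ there is nothing to prove, and if $a=1$ then $e$ is a multiple of $1-2\delta_0$, so $e=0$. If $a\ge2$, then $N=0$ by (ii). Hence $\ell=0$ and $e'(0)=0$, and induction applies.
\end{proof}

\begin{prop}\label{negative}
If $\phi$ is not self-dual, then $\F\phi(0)=-\phi(0)$ and one of the following holds:
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item $\phi$ has opposite values on sibling leaves, and $\phi=h_\phi+\phi'^\uparrow$ for a Hadamard function $\phi'$ on $G'$ that is not self-dual;
\item $\phi$ is Hadamard and takes each sign twice on $G[2]$;
\item $n=8$ and $S$ is as in Theorem \ref{main} (vi).
\end{enumerate}
Conversely, every function described in (i) is Hadamard and not self-dual, and every set in Theorem \ref{main} (vi) defines a primitive strongly regular graph.
\end{prop}
\begin{proof}
Put $e=(\F\phi-\phi)/2$ and $s=(\F\phi+\phi)/2$. Then $e$ is anti-self-dual, $s$ is self-dual, $\phi=s-e$, and $|e|+|s|=1$ off $0$. By Lemma \ref{asd}, $e(0)\ne0$. Hence $s(0)=0$, and $e(0)=n+1-2g$ is odd. By Lemma \ref{tree} (iv), $e(z)=\pm1$, so $s$ vanishes on $G[2]$.

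The values of $s$ on sibling leaves have equal parity, and $s-h_s$ is $G[2]$-invariant. So $\ell_s$ is balanced, with $\ell_s(0)=0$, and therefore $\ell_s=0$. Thus $s=h_s+s'^\uparrow$ with $s'$ self-dual, and $s(x)=s'(2x)$ on $2G$.

We use the notation of Lemma \ref{asd}. Passing to the complement, we may assume that $\ell\ge0$. If $N=0$, then $e=e'^\uparrow$, and (i) holds with $\phi'=s'-e'$. If $N=1$, then $e(0)=-1$ and the values $e(z)$ are $-1,1,1$, which gives (ii).

Let $N\ge2$. Then $e(0)\le-3$, so $a\ge3$. If $g=n-1$, then \eqref{types} gives $k=n+1$ and $\lambda=4-n<0$. Hence $e(0)\ge5-n$, and Lemma \ref{asd} (ii) yields
\begin{equation}\label{Nbound}
N\le 3n/4-3 .
\end{equation}
If $N$ is even, then $e'(0)$ is odd. So every $e'(z)$ is odd, the values $\ell(z)$ are even and therefore equal, and $6\mid N$. In particular, $N\ge3$.

\case{A} $a=3$.

By \eqref{Nbound}, $N=3$. So $\ell(z)=1$ and $e'(z)=0$ for all $z$, whence $e'=0$. Each $z$ has a child $w$ with $\ell(w)=1$ and a child $w'$ with $\ell(w')=0$. Then $e=1$ at $z$, at $w'$ and at the children of $w$, while $e(w)=-1$. The function $s$ has values $1$ and $-1$ at the children of $w'$, and vanishes elsewhere. Thus $S$ is the set displayed in Theorem \ref{main} (vi).

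Conversely, for any such set these formulas, with $e(0)=-3$, define an anti-self-dual $e$ and a self-dual $s$. Then $\F(s-e)=s+e$ is $\pm1$-valued off $0$, and the restricted eigenvalues are $2$ and $-6$.

\case{B} $a\ge4$.

Apply Lemma \ref{asd} to $e'$ as well, obtaining $\ell'$, $N'$ and $e''$. By part (ii), $4N'=N+\Sigma e'-\Sigma e$, so $|4N'-N|\le6$. If $y\ne0$ and $\ell'(y)$ is odd, then by part (iii) $\ell$ is even at both children of $y$. As $\ell$ is balanced,
\begin{equation}\label{four}
y\neq 0\text{ and }\ell'(y)\text{ odd}\quad\Longrightarrow\quad4\mid\ell(y).
\end{equation}
Let $Q=3n/16$ be the number of vertices of depth $a-3$. Suppose that $N>2Q$. Then $N'>0$, and at depth $a-3$ we have $\ell'\in\{0,1\}$ and $\ell\in\{2,3,4\}$. By \eqref{four} and Lemma \ref{bal}, $N'\le N-3Q$. Together with $N-6\le4N'$, this gives $N\ge4Q-2$, contrary to \eqref{Nbound}.

So $3\le N\le2Q$, and there is a depth $j$ with $1\le j\le a-3$ at which $\ell\in\{1,2\}$. Let $Q_j$ be the number of vertices of this depth. By \eqref{four}, $\ell'$ is even, hence constant, at depth $j$. Since $|N'|\le(2Q_j+6)/4<2Q_j$, we get $\ell'=0$ and $e'=e''^\uparrow$. Thus $e'(0)=e'(z)\in\{0,\pm1\}$. From $N=\Sigma e-3e'(0)$ and $e'(0)\equiv N+1\pmod2$, we conclude that $N=3$ or $N=6$.

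If $N=6$, then $e''(0)$ is odd. So $e''$ is defined on a non-zero group, and is odd at its involutions. Thus $e'\ne0$ at depth $2$, where $\ell=1$. This contradicts Lemma \ref{asd} (iii).

Let $N=3$. For $0\ne y\in G'$ with child $x$, we have
\[s'(y)\equiv1+e(x)\equiv1+\ell(y)+e'(y)\pmod2.\]
So $s'$ vanishes on $G'[2]$, and $h_{s'}(z)=0$. But summing the congruence over the $2^{a-3}$ leaves of $G'$ above $z$ gives $h_{s'}(z)\equiv\ell(z)=1\pmod 2$, a contradiction.

Finally, if $\phi$ is as in (i), then $h_\phi$ vanishes on $2G$ and $\F\phi=h_\phi+(\F\phi')^\uparrow$. This proves the remaining converse.
\end{proof}

\subsection{Self-dual graphs}

The self-dual Hadamard functions are $\pm1$ for $a=0$, and the six sign functions with $\phi(0)=\Sigma\phi$ for $a=1$. The following construction continues from these.

\begin{construction}\label{con}
Let $a\ge2$, let $\phi'$ be a self-dual Hadamard function on $G'$, and put $\sigma=-\phi'(0)$. Choose $N\in\{0,1,2,3\}$ vertices $w_1,\dots,w_N$ of depth $a-1$, above distinct involutions, such that $\phi'$ is constant on each subgroup $2w_i$. Give the sign $\sigma$ to both children of each $w_i$, and give opposite signs to every other pair of sibling leaves. Put
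\[\phi=\sum_{L\text{ leaf}}\mathrm{sign}(L)1_L+\phi'^\uparrow,\qquad S=\{x\ne0\mid\phi(x)=1\}.\]
\end{construction}

On $2G$ we have $\phi(x)=2\sigma\sum_i1_{w_i}(x)+\phi'(2x)$. So $\phi$ is self-dual, it is $\pm1$-valued off $0$, and $\phi(0)=(2N-1)\sigma$. It is Hadamard exactly when $N\le1$.

\begin{prop}\label{positive}
Let $\phi$ be self-dual. If $\phi$ is Hadamard, it arises from Construction \ref{con}. If $a\ge6$, then either $\phi$ arises from Construction \ref{con}, or $S$ or its complement is a PCP set.
\end{prop}
\begin{proof}
We first record a consequence of \eqref{root}. On a group with $a\ge2$ the number of leaves is even, so $h_u(0)$ is even for odd-valued $u$. Hence
\begin{equation}\label{dagger}
\text{for $a\ge2$, no odd-valued self-dual $u$ has $u(0)=-3$ and $\Sigma u=-3$.}
\end{equation}

Write $\phi=h_\phi+\phi'^\uparrow$, $\ell=\ell_\phi$ and $N=\ell(0)$. On $2G$ we have $\phi(x)=2\ell(x)+\phi'(2x)$. So $\ell$ is balanced, and we may assume that $\ell\ge0$. By \eqref{root}, $3\phi(0)=4N+\Sigma\phi$. In particular, $N\le1$ if $\phi$ is Hadamard.

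Suppose that $N\le3$, so that $\ell\le1$ off $0$. Each non-zero $y\in G'$ has a child with $\ell=0$, so $\phi'(y)=\pm1$. Moreover, $\phi'(y)=-1$ if $\ell(y)=1$. The equations $\phi'(0)=\phi(z)-2\ell(z)$ show that $\phi'(0)=\pm1$ if $N=0$, that $\phi'(0)=-1$ if $N\in\{1,2\}$, and that $\phi'(0)\in\{-1,-3\}$ if $N=3$. For $a\ge4$, the value $-3$ is excluded by \eqref{dagger}. Thus $\phi$ arises from the construction.

Now let $a\ge6$ and $N\ge4$. The restriction of $\ell$ to $G'$ is a combination of the functions $1_L$ for the leaves $L$ of $G'$. So $\eta=\phi'+\ell$ is self-dual on $G'$. For $y\ne0$, the value $\eta(y)$ is the mean of $\phi$ over the children of $y$. It is $0$ if $\ell(y)$ is odd, and $\pm1$ if $\ell(y)$ is even. Also $\eta(0)=\phi(0)-N$. For $h=h_\eta$, equation \eqref{root} gives
\[2h(0)=N+\Delta,\qquad\text{where }\Delta=\Sigma\phi-\Sigma\eta .\]
Here $|\Delta|\le6$. If $6\nmid N$, then $|\Delta|\le3$. Indeed, either all $\ell(z)$ are odd and $\Sigma\eta=0$, or the $\ell(z)$ are unequal, and then $|\Sigma\phi|=1$ and $|\Sigma\eta|\le2$. So $h(0)\ge0$.

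On $2G'$ we have $h\equiv\ell\pmod2$. For siblings $x,x'\in2G'$, the difference $h(x)-h(x')=\eta(x)-\eta(x')$ has absolute value at most $2$, and it vanishes if both values of $h$ are odd. So siblings never have values of strictly opposite signs, and $h\ge0$ on $2G'$. There are $Q=3n/16\ge12$ vertices of depth $a-3$. At such a vertex,
\[h=1\text{ if }\ell\in\{1,3\},\qquad h=0\text{ if }\ell=2,\qquad h\in\{0,2\}\text{ if }\ell\in\{0,4\}.\]

\case{A} $N\le Q$.

At depth $a-3$ we have $h\ge\ell$, so $N\le\Delta$. Hence $N=\Delta=6$, $\eta(z)=-1$ for all $z$, and $h=\ell$ on $2G'$. Thus $h_{\phi'}=0$ on $2G'$, and $\phi'(x)=\phi''(2x)$ there, with $\phi''$ self-dual and odd-valued. Since $\phi'=-3$ at depth $1$ and $\phi'=-1$ at depth $2$, the function $\phi''$ contradicts \eqref{dagger}.

\case{B} $Q<N<2Q$.

At depth $a-3$ we have $h=2-\ell$. So $3N=4Q-\Delta\le9Q/2$, and $\ell\in\{2,3\}$ at depth $a-4$. The self-dual function $u=\eta+\ell-1-(n/4)\delta_0$ on $G'$ has $h_u=0$ on $2G'$. Hence $u(x)=q(2x)$ on $2G'$, with $q$ self-dual.

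Every vertex of depth $a-4$ has a child with $\ell=1$, where $u=0$. So $q$ vanishes on its leaves, and $q(0)=q(z)$ by Lemma \ref{tree} (i). This says that $\eta(z)+\ell(z)=\eta(x)+\ell(x)$ for both children $x$ of $z$. Hence $\ell(z)\le4$ and $N\le12\le Q$, a contradiction.

\case{C} $N\ge2Q$.

At depth $a-3$ we have $h\le\ell-2$, so $4Q-N\le-\Delta\le6$. The number of leaves with $\phi=-1$ is $4Q-N$. Pass to the complement. Then $f$ is self-dual and is non-zero on at most six leaves. Write $f=h_f+q^\uparrow$. The function $h_f$ is balanced, so it is at most $2$ at depth $1$ and at most $1$ at larger depths.

For $y\neq0$ we have $q(y)=f(x)-h_f(x)$ for either child $x$ of $y$. So $q(y)\ge0$ if $h_f(y)\le1$, and $q(z)\ge-1$ in any case. Self-duality of $q$ gives
\[(n/4-1)\,q(0)=\sum_{y\in G'\setminus\{0\}}q(y)\ge-3 .\]
Thus $q(0)\ge0$. As $q(0)=f(z)-h_f(z)$, we obtain $h_f(z)\le1$ for all $z$, and so $q\ge0$ everywhere. If $h_f=0$, then $f(0)=q(0)\le1$, which is impossible. So some $h_f(z)$ equals $1$, whence $q(0)=0$ and $q=0$. Therefore $f=h_f$ defines a PCP set.
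\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Part (i) follows from Lemma \ref{tree} (iii), Proposition \ref{positive} and the formula $\phi(0)=2g-n-1$.

For (ii), let $A_a$ and $B_a$ be the numbers of Hadamard functions that are, respectively, self-dual and not self-dual. Let $C_a$ count the self-dual ones that equal $-1$ on a fixed cyclic subgroup $L$ of order $n$. Then $(A_0,B_0,C_0)=(2,0,1)$ and $(A_1,B_1,C_1)=(6,2,2)$. For $a\ge2$ there are $T=3n/4$ pairs of sibling leaves. Construction \ref{con} with $N=0$ and $N=1$ gives
\[A_a=2^TA_{a-2}+T\cdot2^{T-1}\cdot2C_{a-2},\qquad C_a=2^{T-1}C_{a-2}+2^{T-1}C_{a-2}.\]
For the last term, note that if $N=1$, then $\phi=\sigma$ on $w_1$, while $\phi=-\sigma$ at the siblings of the non-zero vertices contained in $w_1$. So $\phi=-1$ on $L$ forces $\sigma=-1$ and $w_1=2L$. By induction, $C_a=2^{n-1}$ and $A_a=2^{n-1}(n+1)$.

The self-dual functions with $N=0$, and the functions in Proposition \ref{negative} (i), are constant on $G[2]$. All other Hadamard functions take each sign twice on $G[2]$. Translation by $y\in G[2]$ permutes the latter functions, and the translate of $\phi$ is self-dual if and only if $\phi(y)=\F\phi(0)$. So exactly half of them are self-dual. It follows that $A_a-B_a=2^T(A_{a-2}-B_{a-2})$. Hence $A_a-B_a=2^n$ and $B_a=2^{n-1}(n-1)$.

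The sets of size $(n^2-n)/2$ correspond to the functions with $\F\phi(0)=-1$. So $A_a/2$ of them avoid $0$, and $B_a/2$ contain $0$.
\end{proof}

\section{Distance-regular Cayley graphs with diameter at least three}\label{s7}

In this section, $G$ has rank at most $2$, and $\Gamma=\Cay(G,S)$ is distance-regular with $k\ge3$ and $d\ge3$. Let $\A$ be its Schur ring. Subgroups and quotients of $G$ again have rank at most $2$.

\subsection{Primitive graphs}

\begin{prop}\label{prim}
$\Gamma$ is imprimitive.
\end{prop}
\begin{proof}
Suppose that $\Gamma$ is primitive. If $S$ is rational, then so is $\A$, and Theorem \ref{ring} gives $d=2$. So some multiplier maps $S$ to $S_i$ with $i\ne1$. Then $k_i=k$. By Lemma \ref{drg} (i), we have $i\ge3$, $k_j>k$ for $1<j<i$, and $k_j<k$ for $j>i$. Hence $i$ is unique. There is therefore an even quadratic Dirichlet character $\epsilon$ with $tS=S$ if $\epsilon(t)=1$, and $tS=S_i$ if $\epsilon(t)=-1$.

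The ring $\A_0$ is primitive and non-trivial, and has the basic set $X=S\cup S_i$. By Theorem \ref{ring}, $G\cong\Z_n\oplus\Z_n$, and each basic set of $\A_0$ other than $\{0\}$ defines a primitive strongly regular graph.

The conductor of $\epsilon$ divides the order of every element of $X$. Suppose that it divides $12$. As $\epsilon$ is even, it equals $12$. By Proposition \ref{odd}, $X$ or its complement is a PCP set of degree at most $3$. So $X$ contains an element of order $2$ or $3$, a contradiction.

Hence the conductor is divisible by $8$ or by a prime $p\ge5$. We choose multipliers $t,t'$ with $t+t'\equiv2\pmod n$ and $\epsilon(tt')=-1$. In the first case take $t=3$ and $t'=-1$ on $G_2$. In the second case take $t=1+y$ and $t'=1-y$ on $G_p$, where $1-y^2$ is a non-residue modulo $p$. Such a $y$ exists, because the conic $y^2+w^2=1$ has at most $p+1<2p-2$ points. On the other Sylow subgroups take $t=t'=1$.

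We may assume that $\epsilon(t')=-1$. For $x\in S$, the element $t'x=x+x-tx$ of $S_i$ is a sum of three elements of $S$. So $i=3$, and $k_{d-1}\ge k$ gives $d\le4$.

\case{A} $d=4$.

The set $S_4$ is rational, so $\Cay(G,S_4)$ is a primitive strongly regular graph. Let $\theta>\tau$ be its restricted eigenvalues. From $S+S_4\subseteq S_3\cup S_4$ we get $X+S_4\subseteq X\cup S_4$. Thus the subgraph induced on the set $X\cup S_2$ of non-neighbours of $0$ is disconnected. This subgraph is regular of valency $-\theta\tau>\theta$, which contradicts interlacing.

\case{B} $d=3$.

In the group ring, $S\cdot S_3=b_2S_2+a_3S_3$. The left side is invariant under multipliers, so $a_3=0$. The three non-principal eigenvalues lie in a quadratic field and are permuted by its conjugation. So one of them, $\eta=\chi(S)$, is an integer. Then $\chi(S_3)=\eta$, $\chi(S_2)=-1-2\eta$, and $\eta^2=-b_2(1+2\eta)$. As $\eta$ and $1+2\eta$ are coprime, this forces $\eta=-1$. But now $S^2=k+\lambda S+\mu S_2$ gives $1=k-\lambda+\mu$, which is impossible.
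\end{proof}

\subsection{Imprimitive graphs}

\begin{lemma}\label{coprime}
\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item If $\Gamma$ is bipartite and $|H|$ is odd, then $d=3$.
\item If $\Gamma$ is antipodal, $r=p$ is prime and $p\nmid|G/U|$, then $p=2$, $\Gamma$ is bipartite and $d=3$.
\item Let $\Gamma$ be antipodal. If the image of $S$ in $G/U$ is rational, then $tS\in\{S,S_{d-1}\}$ for every multiplier $t$. In this situation, $S$ is rational if $r>2$.
\item Let $\Gamma$ be antipodal, let $S$ be rational, and let $x\in S$. Then $\langle x\rangle\cap U$ has no element of odd prime order, and it is trivial if $4\mid o(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $S$ meets each coset of $G[2]$ at most once. So $2S$ is an $\A$-set of size $k$ inside $S_0\cup S_2$. Hence $k_2\le k$, and Lemma \ref{drg} (i) applies.

(ii) Here $U=G[p]$. So $pS$ is an $\A$-set, and so is the complement $K=\langle pS\rangle=pG$ of $U$. Then $S\cap K=\varnothing$, and the $k$ elements of $(S+U)\cap K$ must form the basic set $S_{d-1}$. Thus $p=2$, $\Gamma$ is bipartite with $H=K$, and (i) applies.

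(iii) The basic set $tS$ lies in $S+U=S\cup S_{d-1}$, and $k_{d-1}=(r-1)k$.

(iv) Otherwise $x+U$ contains a second generator of $\langle x\rangle$, contrary to Lemma \ref{anti} (i).
\end{proof}

The splitting of $U$ in the next two proofs corresponds to \cite[Propositions 5.2 and 6.1]{ZHL}.

\begin{lemma}\label{power}
If $\Gamma$ is antipodal with $d=3$, or antipodal and bipartite with $d=4$, then $r$ is a power of $2$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{anti} (ii), we may assume that $r=p$ is an odd prime. By Lemma \ref{coprime} (iii), $S$ is rational. Suppose that $U=\langle py\rangle$ with $y\in G_p$. Some $x\in S$ has its $p$-part in $y+U$, and then $U\le\langle x\rangle$, contrary to Lemma \ref{coprime} (iv). So $U\not\le pG$, and $G=K\oplus U$ with $K_p$ cyclic, say of order $p^a$. By Lemma \ref{coprime} (ii), $a\ge1$.

Suppose that $a\ge2$, and let $y\in K$ have order $p$. If $x\in S$ and $p^2\mid o(x)$, then $x+y$ generates $\langle x\rangle$, and so lies in $S$. There are at least $k(1-p^{1-a})\ge2k/3$ such $x$. Thus $0$ and $y$ have at least $2k/3$ common neighbours. However, $\mu\le k/2$, and $\lambda=0$ if $d=4$. If $d=3$, then counting the neighbours of the middle vertex of an induced path of length $2$ gives $k\ge2\lambda+3-\mu$. Together with $k\ge\lambda+1+2\mu$, this yields $\lambda<3k/5$. We have a contradiction, so $a=1$.

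If $d=4$, then $k=|K|/2$ is a square by Lemma \ref{anti} (iv). This is impossible when $a=1$.

Let $d=3$, and write $G=G[p]\oplus W$ with $p\nmid|W|$. For $w\in W$, the set $\{y\in G[p]\mid y+w\in S\cup\{0\}\}$ is a rational transversal of $U$ in $G[p]$. Hence it is one of the $p$ subgroups $L\ne U$ of order $p$. Suppose that $L$ occurs for exactly $m_L$ elements $w$. A character with kernel $L\oplus W$ has $\chi(S)=pm_L-1\ge-1$. The roots of the equation in Lemma \ref{anti} (iii) have product $-k$, and the positive one is less than $k$. So the negative root is less than $-1$, and all $m_L$ are equal. Thus $p$ divides $|W|$, a contradiction.
\end{proof}

\begin{prop}\label{three}
If $d=3$, then $\Gamma$ is a complete bipartite graph without a perfect matching.
\end{prop}
\begin{proof}
By Proposition \ref{prim} and Lemma \ref{dual}, it suffices to show that $\Gamma$ is bipartite whenever it is antipodal. By Lemmas \ref{power} and \ref{anti} (ii), we may assume that $U=\{0,z\}$. If $z=2y$, then $S$ contains exactly one of $y$ and $y+z=-y$, which is absurd. So $G=K\oplus U$ with $K_2$ cyclic. By Lemma \ref{coprime} (ii), we may assume that $K_2\ne0$.

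Put $Y=S\cap K$, and extend each character $\chi$ of $K$ by $\chi(z)=-1$. Then $\chi(S)=2\chi(Y)+1-\chi(K)$ takes at most two values, by Lemma \ref{anti} (iii). So $\Cay(K,Y)$ is empty, complete or strongly regular. By Lemma \ref{srg}, it is not a primitive strongly regular graph. Hence $Y$ or its complement in $K$ is $B\setminus\{0\}$ for a subgroup $B\ne0$. Up to a common sign, $\chi(S)=2\chi(B)-1-\chi(K)$.

If $B=K$, this takes the value $|K|-1=k$. Otherwise it takes the values $2|B|-1-|K|$, $2|B|-1$ and $-1$. Two of these coincide, so $|K|=2|B|$, and again $k$ occurs. Thus a non-trivial character of $G$ has $\chi(S)=\pm k$. As $\Gamma$ is connected, it is bipartite.
\end{proof}

\begin{prop}\label{large}
If $d\ge4$, then $\Gamma$ is antipodal and bipartite, and $d=4$.
\end{prop}
\begin{proof}
Suppose not. By Proposition \ref{prim}, there are two cases.

\case{A} $\Gamma$ is bipartite and not antipodal.

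By Lemma \ref{drg} (iii) and Proposition \ref{prim}, the halved graph is a primitive strongly regular graph. By Lemmas \ref{coprime} (i) and \ref{srg}, $H_2\cong\Z_{2^a}\oplus\Z_{2^a}$ with $a\ge1$. Hence $G_2\cong\Z_{2^{a+1}}\oplus\Z_{2^a}$. Let $z$ generate $2^aG_2$, and let $t$ act as $1+2^a$ on $G_2$ and trivially on the other Sylow subgroups. Then $tx=x+z$ for all $x\notin H$.

So the neighbourhood $S+z=tS$ of $z$ is a basic set. This forces $z\in S_d$ and $S+z=S_{d-1}$. Every vertex of $S_d$ then has this same neighbourhood. Since $\mu<k$, we get $S_d=\{z\}$. So $\Gamma$ is antipodal, a contradiction.

\case{B} $\Gamma$ is antipodal, and is not a bipartite graph of diameter $4$.

The quotient $\overline\Gamma$ has diameter at least $2$ and is not antipodal. By Proposition \ref{three} and Case A, it is not bipartite. So it is primitive, and it is strongly regular by Proposition \ref{prim}. By Lemmas \ref{drg} (iv) and \ref{srg}, $G/U\cong\Z_n\oplus\Z_n$ and the image of $S$ is rational. We may assume that $r=p$ is prime, and then $p\mid n$ by Lemma \ref{coprime} (ii). Hence $G_p\cong\Z_{p^{a+1}}\oplus\Z_{p^a}$ and $U=p^aG_p$, with $a\ge1$.

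Let $t$ act as $1+p^a$ on $G_p$ and trivially on the other Sylow subgroups. It fixes each coset of $U$, and its fixed points form a subgroup $K\ge U$ of index $p$. As $S\not\subseteq K$, we have $tS\ne S$, and so $tS=S_{d-1}$. Thus $p=2$ and $S\cap K=\varnothing$. Then $\overline\Gamma$ is bipartite, a contradiction.
\end{proof}

\subsection{Antipodal bipartite graphs with diameter four}

These graphs correspond to certain relative difference sets \cite{DJ}. We work directly with their Fourier transforms.

\begin{prop}\label{had}
$\Gamma$ is antipodal and bipartite with $d=4$ if and only if $S$ is as in Theorem \ref{main} (vii) or (viii).
\end{prop}
\begin{proof}
First let $U=\{0,z\}$. The function $f=1_S-1_{S+z}$ is even, is $\pm1$-valued on $G\setminus H$, vanishes on $H$, and satisfies $f(x+z)=-f(x)$. Also $|G|=4k$. For any function with these properties, the set $f^{-1}(1)$ defines a Hadamard graph if and only if
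\begin{equation}\label{corr}
\sum_xf(x)f(x+y)=0\quad\text{for all }y\in H\setminus U.
\end{equation}
Equivalently, $\hat f(\chi)^2=|G|$ whenever $\chi(z)=-1$.

By Lemma \ref{coprime} (iii), $f(tx)=\epsilon(t)f(x)$ for an even Dirichlet character $\epsilon$ with $\epsilon^2=1$. Since $G_2\not\subseteq H$, the conductor of $\epsilon$ is a power of $2$. So either $\epsilon=1$, or $\epsilon$ is the character $\epsilon_8$ of $\mathbb Q(\sqrt2)$. In the latter case, $8\mid o(x)$ for all $x\notin H$, and $|G|$ is twice a square. In both cases $f$ is invariant under multipliers that act trivially on $G_2$.

For $x\notin H$, let $\iota(x)$ be the involution in $\langle x\rangle$. If $4\mid o(x)$, then $x+\iota(x)$ is the image of $x$ under a multiplier, and we obtain
\begin{equation}\label{iota}
f(x+\iota(x))=\begin{cases}-f(x),&\text{if $\epsilon=\epsilon_8$ and $16\nmid o(x)$},\\ f(x),&\text{otherwise.}\end{cases}
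\end{equation}
Write $G=\langle\alpha\rangle\oplus\langle\beta\rangle\oplus K$, where $|K|$ is odd, $o(\alpha)=2^a$, $o(\beta)=2^b\ge1$, $\alpha\notin H$ and $\beta\in H$. This is possible: if both elements of a basis of $G_2$ lie outside $H$, add the one of smaller order to the other.

We shall use twice that a $\pm1$-valued function $u$ on $K$ with $|\hat u|^2=|K|$ exists only if $K=0$. Indeed, its non-trivial autocorrelations vanish, yet each is a sum of an odd number of signs.

\case{A} $a<b$.

Let $y$ be the involution in $\langle\beta\rangle$. At least half of the elements $x\notin H$ have $2^{a+1}\mid o(x)$. They satisfy $\iota(x)=y$ and $f(x+y)=f(x)$. So $y\ne z$, and \eqref{corr} forces $f(x+y)=-f(x)$ for all the remaining $x\notin H$. These include $\alpha$ and $\alpha'=\alpha+2^{b-a}\beta$.

The three involutions are $y$, $\iota(\alpha)$ and $\iota(\alpha')$. By symmetry we may assume that $z=\iota(\alpha)$. As $z\in H$, we have $a\ge2$. Now $f(\alpha+\iota(\alpha))=-f(\alpha)$, whereas $f(\alpha'+\iota(\alpha'))=f(\alpha'+y+z)=f(\alpha')$. This contradicts \eqref{iota}, since $o(\alpha)=o(\alpha')$.

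\case{B} $a=b$.

Here $|G|$ is not twice a square, so $\epsilon=1$. No $\iota(x)$ equals $z$; this follows from \eqref{iota} if $a\ge2$, and from $z\in H$ if $a=1$. So $z\in\langle\beta\rangle$. For $j\in\Z_{2^a}$ put $L_j=\langle\alpha+j\beta\rangle$ and $u_j(w)=f(\alpha+j\beta+w)$, $w\in K$. Then $u_{j+2^{a-1}}=-u_j$, and $f=\sum_j1_{L_j}\otimes u_j$, because the terms cancel in pairs on $H$.

A character $\chi$ of $G_2$ with $\chi(z)=-1$ is trivial on exactly one $L_j$, and every $j$ occurs. For a character $\psi$ of $K$ we then have $\hat f(\chi\psi)=2^a\hat u_j(\psi)$. Thus \eqref{corr} holds if and only if $K=0$. As $k=4^{a-1}\ge3$, we obtain exactly the sets in (vii).

\case{C} $a>b$.

Here $a\ge2$, and all $x\notin H$ have the same $\iota(x)$ and a $2$-part of order $2^a$. By \eqref{corr} and \eqref{iota}, $z=\iota(\alpha)$, $\epsilon=\epsilon_8$ and $a=3$. As $|G|$ is twice a square, $b\in\{0,2\}$ and $|K|$ is a square.

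Put $B=\langle\beta\rangle\oplus K$ and $u(y)=f(\alpha+y)$ for $y\in B$. Then
\[f(t(\alpha+j\beta)+w)=\epsilon_8(t)\,u(j\beta+w)\qquad(t\text{ odd},\ w\in K),\]
and $u(j\beta-w)=u(j\beta+w)$. Conversely, every sign function $u$ with this symmetry defines an even $f$ with $f(x+z)=-f(x)$. Let $\chi(\alpha)=\zeta$ be a primitive eighth root of unity, and let $\psi=\chi|_B$. Summing over $t$ gives $\hat f(\chi)=4\,\mathrm{Re}(\zeta\hat u(\psi))$. So \eqref{corr} is equivalent to
\[|\mathrm{Re}\,\hat u(\psi)\pm\mathrm{Im}\,\hat u(\psi)|=\sqrt{|B|}\quad\text{for all $\psi$ and both signs.}\]
If $b=0$, then $K=0$ and $k=2$, which is excluded.

Let $b=2$. For a character of $K$, let $x_j$ be the value there of the transform of $w\mapsto u(j\beta+w)$. The $x_j$ are real, and the condition reads
\[|x_0+x_2\pm(x_1+x_3)|=|x_0-x_2\pm(x_1-x_3)|=2\sqrt{|K|}.\]
These four sign patterns are the characters of $\Z_2\oplus\Z_2$. So the condition says that $D=\{(j,w)\mid u(j\beta+w)=1\}$ is a reversible Hadamard difference set in $\Z_2\oplus\Z_2\oplus K$.

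If $K\ne0$, then $D\setminus\{0\}$ defines a primitive strongly regular graph. By Lemma \ref{srg}, $K\cong\Z_v\oplus\Z_v$ with $v\ge3$, and both this graph and its complement have $g\in\{v,v+1\}$. Proposition \ref{odd} and the remark after it give $v=3$. We obtain exactly the sets in (viii). They exist for $K=0$, with $D$ a single element, and for $K=\Z_3\oplus\Z_3$, with $D$ a PCP set of degree $3$.

\medskip
It remains to exclude $r>2$. By Lemmas \ref{power} and \ref{anti} (ii), we may assume that $r=4$. Then $S$ is rational. Let $U'\le U$ have order $2$. The image of $S$ in $G/U'$ is rational, so it falls under Case B, and $G/U'\cong\Z_{2^a}\oplus\Z_{2^a}$ with $a\ge2$. Hence $G\cong\Z_{2^{a+1}}\oplus\Z_{2^a}$ and $U'=2^aG$. As $S$ generates $G$, it contains an element $x$ of order $2^{a+1}$. Then $U'\le\langle x\rangle$, contrary to Lemma \ref{coprime} (iv).
\end{proof}

\section{Distance-regular Cayley graphs over $\Z_n\oplus\Z_m$}\label{s8}

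We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The graphs in (i) and (ii) are plainly distance-regular. In (iii) and (iv), the function $1_S+g\delta_0$, or the corresponding function for the complement, is self-dual. So that graph has restricted eigenvalues $n-g>0$ and $-g<-1$, and it and its complement are primitive strongly regular graphs. In (v), the restricted eigenvalues are $\pm n/2$ or $-1\pm n/2$, with the same conclusion. Case (vi) is covered by Proposition \ref{negative}, and cases (vii) and (viii) by Proposition \ref{had}.

Conversely, let $\Gamma=\Cay(G,S)$ be distance-regular. If $k\le2$, then $S$ consists of two involutions, because $G$ is not cyclic. So $\Gamma$ is a quadrangle and (i) holds. Now let $k\ge3$.

\case{A} $d\le2$.

If $\Gamma$ is complete or imprimitive, then (i) holds. Otherwise $n=m$ by Lemma \ref{srg}. If $n$ is not a power of $2$, then Proposition \ref{odd} gives (iii), (iv) or (v). Let $n$ be a power of $2$. If $f=1_S+g\delta_0$ is self-dual, then Lemma \ref{tree} (iii) gives (iv). If it is not, then Proposition \ref{negative} gives (v) or (vi).

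\case{B} $d=3$.

By Proposition \ref{three}, $S=G\setminus(H\cup\{z\})$ for some $z\notin H$. Since $S=-S$, the element $z$ is an involution, and (ii) holds.

\case{C} $d\ge4$.

Propositions \ref{large} and \ref{had} give (vii) or (viii).
\end{proof}

\end{document}
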